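\documentclass{IEEEtran}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{C}^{\perp}}

\title{The Price of Exact Repair in Multi-Hop Storage Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repair traffic in a storage system passes through switches and storage nodes that can combine what they receive. For an $(n,k)$ MDS code, a cut condition determines which networks permit functional repair. Whether exact repair meets the same bound on every topology has been an open problem. We show that it does not, and we measure the loss. We prove that (i) on a tree with 13 nodes, every exact-repair code, linear or not, misses the bound; (ii) when each node is repaired along a tree, the worst-case factor by which linear exact repair must exceed the bound is exactly $2-2/(n-k)$, and one code that ignores the topology achieves it; and (iii) on general networks, it is undecidable whether a linear exact-repair code meets the bound, even for $n-k=3$. All three negative results use racks whose relayers pool their data to force structure on the code.
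\end{abstract}

\section{Introduction}

Storage systems protect a file by spreading it over $n$ nodes with a maximum distance separable (MDS) code, so that any $k$ nodes suffice to recover it. When a node fails, the other nodes send data to a new node. Under \emph{exact repair}, the new node must store what was lost. Under \emph{functional repair}, it only has to restore the MDS property. Systems prefer exact repair because the code then never changes.

Dimakis \emph{et al.} \cite{dimakis} derived the cut-set bound for helpers that are linked directly to the new node. For MDS codes, exact repair attains this bound \cite{cadambe,suh,yebarg}. Hou, Lee, Shum and Hu \cite{hou}, building on \cite{hu}, studied data centers in which a \emph{relayer} combines the contents of a whole rack before sending anything out of it. They found that this pooling lowers the bound when the rack size does not divide $k$. Exact repair attains the lower value as well \cite{hou,chenbarg}.

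Real networks have several hops and unequal links, and the role of topology is among the open directions in the survey \cite{survey}. For functional repair it is understood: the least traffic is given by a linear program over cuts \cite{gerami13}. Gerami and Xiao \cite{gerami14} attained this bound by exact repair on tandem networks and on a $2\times3$ grid. They left open whether exact repair attains it on an arbitrary topology. This paper answers their question.

Our starting point is the pooling gain of \cite{hou}. To obtain it, a code must align the nodes of each rack, and this alignment belongs to the code rather than to one repair. A rack can therefore be used to \emph{impose} a constraint on the code. Different failures can impose conflicting constraints, although each of them respects every cut.

\subsection{Contributions}
Let $r=n-k$.
\begin{itemize}
\item First, we show that the cut-set bound is not attainable. On a tree with 13 storage nodes and $r=3$, every exact-repair code needs at least $13/12$ times the link capacities that suffice for functional repair (Theorem~\ref{thm:gap}). The same tree separates the minimum repair costs of \cite{gerami14} (Corollary~\ref{cor:cost}). These bounds hold for nonlinear codes and for every node size.
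\item Second, we determine the worst-case loss on repair trees. A factor $2-2/r$ always suffices (Theorem~\ref{thm:upper}), and no smaller factor suffices for linear codes (Theorem~\ref{thm:lower}). The code that achieves it does not depend on the trees, apart from the number of copies that are stacked. It is also within a logarithmic factor of the bound on every undirected network (Corollary~\ref{cor:undirected}).
\item Third, we show that no computable condition can replace the cut condition on general networks. It is undecidable whether a linear exact-repair code with $r=3$ fits a given network (Theorem~\ref{thm:undec}).
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:upper} gives the repair scheme for trees. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:undec} proves undecidability. Section~\ref{sec:comp} relates the results to rack-aware codes, and Section~\ref{sec:concl} lists what remains open.

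\section{Related Works}
\label{sec:related}

\begin{table*}
\caption{Single-node repair of MDS codes over networks.}
\label{tb:cmp}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Work & Topology & Repair & Result\\
\hline\hline
\cite{dimakis,gerami13} & arbitrary & functional & cut-set bound attained\\ \hline
\cite{cadambe,suh,yebarg,patra24} & direct links & exact & cut-set bound attained\\ \hline
\cite{hou,chenbarg} & equal racks, free intra-rack links & exact & cut-set bound attained\\ \hline
\cite{gerami14} & tandem, $2\times3$ grid & exact & cut-set bound attained\\ \hline
\cite{patra22,patra24} & trees, prescribed helper downloads & exact & optimal intermediate processing\\ \hline
This paper & one tree with 13 nodes & exact, any code & cut-set bound not attainable\\ \hline
This paper & arbitrary repair trees & exact, linear & worst-case factor exactly $2-2/r$\\ \hline
This paper & arbitrary & exact, linear & attainability undecidable\\ \hline
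\end{tabular}
\end{table*}

Table~\ref{tb:cmp} lists the closest results. Li \emph{et al.} \cite{li10} proposed repair along trees with unequal link capacities. Gerami \emph{et al.} \cite{gerami13} optimized functional repair over general networks.

The closest work on exact repair is by Patra and Barg \cite{patra22,patra24}. They showed that a subtree of helpers never has to forward more than one node's worth of data, and they stacked codes with different repair degrees to allow unequal downloads. We use both ideas in Section~\ref{sec:upper}. Their bounds assume that each helper first compresses its own content to a prescribed size. We compare with all schemes, including those that pool uncompressed contents as in \cite{hou}.

Exact repair is known to be weaker than functional repair above the minimum storage point \cite{tian}, and for MDS codes in which each helper sends a single symbol \cite{shah}. We know of no earlier gap for a single failure that holds for all MDS codes and all node sizes. The intra-cluster bounds of \cite{prakash} concern functional repair in a model where the file is read from whole clusters.

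K\"uhne and Yashfe \cite{kuhne} proved that multilinear representability of matroids is undecidable, and hence so is linear network coding. Li \cite{ctli} treated nonlinear network coding. We borrow from \cite{kuhne} the encoding of a group by a Dowling geometry and the idea of masking its generators. The difficulty here is different: a repair network has a single sink, the code must be MDS, and every network we use satisfies the cut condition. The geometry has to be assembled from many different failures.

\section{System Model}
\label{sec:model}

A uniformly distributed file of $k\alpha$ symbols is stored in $n$ nodes. Node $j$ stores $W_j$, which has $\alpha$ symbols, and any $k$ nodes determine the file. Hence any $k$ contents are independent and uniform. Throughout, $r=n-k\geq2$ is the number of parity nodes (in \cite{hou} this letter counts racks).

A \emph{repair network} assigns to each node $i$ a directed acyclic graph $G_i$. Its vertices are the $n-1$ \emph{helpers} $j\neq i$, the new node, and possibly relayers that store nothing. Each link $e$ has a rational capacity $c(e)\geq0$. On each outgoing link, a vertex sends a function of what it stores and receives. We call $G_i$ a \emph{repair tree} if the new node has no outgoing link and every other vertex has exactly one. The graphs $G_i$ may be orientations of one physical network, or routes chosen separately for each failure as in \cite{li10,patra22}.

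A code \emph{fits with factor $\lambda$} if, for every $i$, the new node recovers $W_i$ while each link $e$ of $G_i$ carries at most $\lambda c(e)\alpha$ symbols. The designer knows the network and may choose any alphabet and any $\alpha$. A code is \emph{linear} if its encoding and all its repair operations are linear over one finite field $\F$.

The network satisfies the \emph{cut condition} if, in every $G_i$, every set of links that separates some $r$ helpers from the new node has total capacity at least $1$. The next lemma is known \cite{dimakis,gerami13}; we recall why it holds.

\begin{lemma}
\label{lem:cut}
Functional repair within the capacities is possible if and only if the cut condition holds.
\end{lemma}
\begin{proof}
Let $A$ be a set of $r$ helpers, and let $S$ be the other $k-1$ helpers. The new node must supply the $\alpha$ symbols that $W_S$ lacks. Its content is a function of $W_S$ and of the messages on any cut that separates it from $A$. This proves necessity.

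Conversely, take a linear MDS code and an $\alpha$ for which all $c(e)\alpha$ are integers. Modulo $W_S$, every node of $A$ knows the same $\alpha$ missing symbols. By the max-flow min-cut theorem, these can be routed from $A$ to the new node. So the determinant expressing that the new node complements $W_S$ is a nonzero polynomial in the network coefficients. Over a large field, the Schwartz--Zippel lemma gives coefficients that work for all $S$. The result is again a linear MDS code, so the argument can be repeated.
\end{proof}

For a linear code, let $\cD$ be the space of parity checks $h=(h_1,\ldots,h_n)$, where $h_j\in\F^\alpha$ and $\sum_j h_j\cdot W_j=0$ for every file. It has dimension $r\alpha$. By the MDS property, its projection onto any $r$ nodes is a bijection. For a set $A$ of nodes and a subspace $\Lambda\subseteq\cD$, put
\begin{align*}
K_A&=\{h\in\cD: h_j=0\text{ for all }j\in A\},\\
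\rho_A(\Lambda)&=\dim\Lambda-\dim(\Lambda\cap K_A).
\end{align*}
Thus $\rho_A(\Lambda)$ is the rank of $\Lambda$ on $A$. Since $(\Lambda+\Lambda')\cap K_A$ contains $(\Lambda\cap K_A)+(\Lambda'\cap K_A)$, we have
\begin{equation}
\label{eq:submod}
\rho_A(\Lambda+\Lambda')+\rho_A(\Lambda\cap\Lambda')\leq\rho_A(\Lambda)+\rho_A(\Lambda').
\end{equation}

\begin{lemma}
\label{lem:dual}
Suppose that node $i$ is repaired linearly with $b_e$ symbols on link $e$. Then there are a subspace $\Lambda_i\subseteq\cD$ with $\dim\Lambda_i=\rho_i(\Lambda_i)=\alpha$ and linear maps $\varphi_e:\Lambda_i\to\F^{b_e}$ with the following property. If a set $E$ of links separates $A$ from the new node, then $\bigcap_{e\in E}\ker\varphi_e\subseteq K_A$. In particular, $\rho_A(\Lambda_i)\leq\sum_{e\in E}b_e$.
\end{lemma}
\begin{proof}
For $u\in\F^\alpha$, the inner product of $u$ with the output of the network is a linear form $\sum_{j\neq i}h_j\cdot W_j$. Together with $h_i=-u$, it gives a parity check. These checks form $\Lambda_i$. Let $\varphi_e(h)$ be the vector of coefficients with which the symbols on $e$ enter the form, summed over all paths from $e$ to the new node. Splitting each path from $j\in A$ at its first link in $E$ shows that $h_j$ is a linear function of $(\varphi_e(h))_{e\in E}$.
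\end{proof}

\section{Exact Repair over Arbitrary Trees}
\label{sec:upper}

\textbf{Idea.} A code that supports every repair degree can leave out any set of fewer than $r$ helpers. We share time between such sets, and leave out a subtree once its link is full.

\textbf{Construction.} We use the code of Ye and Barg \cite{yebarg}. Let $L=\mathrm{lcm}(1,\ldots,r)$, and choose distinct field elements $x_{j,a}$ for $1\leq j\leq n$ and $1\leq a\leq L$. Node $j$ stores one symbol $w_{j,z}$ for each \emph{layer} $z\in\{1,\ldots,L\}^n$, subject to
\begin{equation}
\label{eq:yb}
\sum_{j=1}^n x_{j,z_j}^{\,t}\,w_{j,z}=0,\qquad 0\leq t<r.
\end{equation}
Each layer is a generalized Reed--Solomon code, so the code is MDS.

\textbf{Repair.} Suppose that node $i$ fails. Let $O$ be a set of fewer than $r$ helpers to be left out, and put $s=r-|O|$. Divide the layers into groups of $s$ that differ only in coordinate $i$, and add \eqref{eq:yb} over one group. Helper $j$ appears only through the sum $y_j$ of its $s$ symbols. The $s$ lost symbols and the $y_j$ with $j\in O$ are $r$ unknowns in a Vandermonde system. Hence the vector of lost symbols equals $\sum_{j\notin O\cup\{i\}}y_jv_j$ for fixed vectors $v_j\in\F^s$.

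In a repair tree, let $A_e$ be the set of helpers whose path to the new node uses $e$. If $|A_e\setminus O|<s$, link $e$ carries the symbols $y_j$ of these helpers. Otherwise it carries their partial sum $\sum y_jv_j$, as in \cite{patra22}. In units of the node size, its load is
\[
f_O(e)=\min\Big\{1,\frac{|A_e\setminus O|}{r-|O|}\Big\}.
\]

\begin{theorem}
\label{thm:upper}
Suppose that every $G_i$ is a repair tree and that the cut condition holds. Then a stack of finitely many copies of the code \eqref{eq:yb} fits with factor $2-2/r$.
\end{theorem}
\begin{proof}
Fix $i$ and put $\lambda=2-2/r$, so that $\lambda\geq1$. Any two sets $A_e$ are nested or disjoint. Consider the following process, which starts at time $0$ with $O=\emptyset$ and all loads zero. The load of each link $e$ grows at rate $f_O(e)$. When a link with $A_e\not\subseteq O$ reaches load $\lambda c(e)$, we \emph{close} it and add $A_e$ to $O$. Simultaneous events are handled one at a time. The process ends at time $1$ or when $|O|\geq r$.

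No load ever exceeds $\lambda c(e)$, because $f_O(e)=0$ once $A_e\subseteq O$. All event times are rational. If the process reaches time $1$, we use each set $O$ on the corresponding fraction of the copies. A common denominator then serves all $i$.

Suppose instead that it ends at time $\tau<1$ with the closing of $e^*$. Let $O_1$ be the first value of $O$ with $|O_1\cup A_{e^*}|\geq r$. This value occurs before $e^*$ is closed, so $|O_1|\leq r-1$. Among the links whose closing produced $O_1$, let $E$ consist of those whose sets are maximal and not contained in $A_{e^*}$. None of these sets contains $A_{e^*}$, since closing $e^*$ enlarged $O$. So the sets $A_e$ with $e\in E\cup\{e^*\}$ partition $O_1\cup A_{e^*}$. By the cut condition, these links have total load at least $\lambda$ at time $\tau$.

Now we bound the rate at which this total grows. Before $O_1$ is reached, put $s=r-|O|$. We have $|A_{e^*}\setminus O|\leq s-1$ by the choice of $O_1$, and
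\[
\sum_{e\in E}|A_e\setminus O|\leq|O_1\setminus O|\leq s-1.
\]
So the rate is at most $2(s-1)/s\leq\lambda$. From $O_1$ on, only the load of $e^*$ grows, at rate at most $1\leq\lambda$. The total is therefore at most $\lambda\tau<\lambda$, a contradiction.
\end{proof}

The theorem extends to undirected networks, in which a link may be used repeatedly and its capacity is shared by the two directions.

\begin{corollary}
\label{cor:undirected}
Let $G$ be an undirected network on $N$ vertices in which every cut between $r$ helpers and the failed node has capacity at least $1$. Then a stack of copies of \eqref{eq:yb} repairs that node with $O(\log N)\,c(e)\alpha$ symbols on each link $e$.
\end{corollary}
\begin{proof}
R\"acke \cite{racke} constructs a distribution on trees whose leaves are the vertices of $G$. Inner vertices of a tree are mapped to vertices of $G$, and tree edges to paths between the images of their ends. A tree edge has the capacity of the cut of $G$ given by the leaves on its two sides. The expected total capacity mapped onto any link $e$ is $O(\log N)\,c(e)$.

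Each tree, rooted at the failed node, satisfies the cut condition, because the cut around a union of vertex sets is at most the sum of their cuts. Apply Theorem~\ref{thm:upper} to each tree, and share the copies among the trees according to a rational approximation of the distribution.
\end{proof}

\section{Lower Bounds for Exact Repair}
\label{sec:lower}

\subsection{A Gap for All Codes}

Let $(n,k)=(13,10)$. The network is a tree with a central storage node $o$ and six racks. Rack $l$ has two storage nodes, a relayer $a_l$ adjacent to $o$ and a node $b_l$ adjacent to $a_l$. Each link has capacity $1/2$ toward $o$ and capacity $1$ away from $o$. The graph $G_i$ is this tree directed toward node $i$.

The cut condition holds. Indeed, a link directed toward $o$ has at most two helpers behind it, so separating three helpers takes two such links or one link of capacity $1$.

\begin{theorem}
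\label{thm:gap}
Every code, linear or not, that fits this network with factor $\lambda$ has $\lambda\geq13/12$.
\end{theorem}
\begin{proof}
Measure entropy in units of one node. Suppose that, whenever a relayer fails, each link directed toward $o$ carries entropy at most $\beta$, and put $\delta=2\beta-1$. For $l\leq4$, let $U_l$ be the message that leaves rack $6$ in the repair of $a_l$. For $m\leq5$, let $M_m$ be the contents of the $k-1=9$ nodes outside racks $m$ and $6$.

Let $m\neq l$. The eight nodes of $M_m$ other than $a_l$ are independent of $W_{a_l}$. Together with the messages from racks $m$ and $6$, they determine it. These two messages have entropy at most $2\beta$, of which $1$ is accounted for by $W_{a_l}$. Hence
\begin{equation}
\label{eq:other}
H(U_l\mid M_m)\leq\delta\qquad(m\neq l).
\end{equation}
On the other hand, $W_{a_l}$ is independent of $M_l$, and it is determined by $M_l$, $U_l$ and the message from $b_l$. Hence
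\begin{equation}
\label{eq:own}
H(U_l\mid M_l)\geq1-\beta.
\end{equation}
By \eqref{eq:other} and \eqref{eq:own},
\begin{align*}
H(U_l\mid U_1,\ldots,U_{l-1})&\geq H(U_l\mid M_l)-\sum_{l'<l}H(U_{l'}\mid M_l)\\
&\geq1-\beta-(l-1)\delta.
\end{align*}
So $U=(U_1,\ldots,U_4)$ has entropy at least $4(1-\beta)-6\delta$.

Rack $6$ has entropy $2$, and entropy $1$ given $M_5$. Since $U$ is a function of that rack, $I(U;M_5)\leq1$. By \eqref{eq:other}, $H(U)\leq1+4\delta$. The two bounds give $4(1-\beta)\leq1+10(2\beta-1)$, that is, $\beta\geq13/24$. Take $\beta=\lambda/2$.
\end{proof}

The question in \cite{gerami14} concerns the total cost of the traffic, with no capacities fixed in advance. Give the links $a_lb_l$ cost $1$ per symbol and the links $oa_l$ cost $2$. (All costs become $1$ if each link $oa_l$ passes through a switch.)

\begin{corollary}
\label{cor:cost}
The minimum cost of functional repair of a relayer is $10\alpha$. Every exact-repair code costs at least $(10+1/30)\alpha$ for some relayer.
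\end{corollary}
\begin{proof}
Let a relayer fail. In units of $\alpha$, let $z_0$ and $z$ be the traffic that it receives from $o$ and from its own rack. In each of the five other racks, let $x_l$ be the traffic on $b_l\to a_l$ and $y_l$ the traffic on $a_l\to o$. The cut condition gives $z_0\geq1$ and, for $l\neq l'$,
\[
y_l+y_{l'}\geq1,\qquad y_l+x_{l'}\geq1,\qquad y_l+z\geq1.
\]
Put $Y=\sum_l y_l$. Averaging gives $Y\geq5/2$, $\sum_l x_l\geq5-Y$ and $z\geq1-Y/5$. The cost is therefore at least
\[
7+z+Y\geq8+4Y/5\geq10.
\]
The capacities above cost exactly $10$.

If the cost is at most $10+\epsilon$, then $z\leq1/2+\epsilon$ and $Y\leq5/2+5\epsilon/4$. Any four of the $y_l$ sum to at least $2$, so each $y_l\leq1/2+5\epsilon/4$. The proof of Theorem~\ref{thm:gap} uses only the links carrying $z$ and the $y_l$. Hence $5\epsilon/4\geq1/24$.
\end{proof}

\subsection{The Factor $2-2/r$ Is Optimal for Linear Codes}

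\textbf{Idea.} By the cut-set bound, a rack of $r-1$ nodes needs to send only half a node. We show that every linear code has some arrangement of racks for which pooling saves almost nothing. The number of racks needed must not depend on $\alpha$ or on the field, so a union bound over repair schemes is not available.

\begin{lemma}
\label{lem:select}
For every $r$ and $\epsilon>0$ there is an $m$ with the following property. Take any linear MDS code with $r$ parity nodes, and any disjoint sets $R_1,\ldots,R_m$ of $r$ nodes. Then there are subsets $A_l\subset R_l$ of size $r-1$ such that every $\alpha$-dimensional subspace $\Lambda\subseteq\cD$ satisfies
\[
\frac1m\sum_{l=1}^m\rho_{A_l}(\Lambda)\geq\Big(1-\frac1r-\epsilon\Big)\alpha.
\]
\end{lemma}
The proof is in Appendix~A.

\begin{theorem}
\label{thm:lower}
For every $r\geq2$ and $\epsilon>0$ there is a network of repair trees of depth at most two that satisfies the cut condition, and that no linear code fits with factor less than $2-2/r-2\epsilon$.
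\end{theorem}
\begin{proof}
Take $m$ from Lemma~\ref{lem:select} and $n=rm+r^m$. The first $rm$ nodes form $R_1,\ldots,R_m$. They are repaired over direct links of capacity $1$. Each of the other $r^m$ nodes corresponds to one choice of $(A_1,\ldots,A_m)$. In its repair tree, each $A_l$ is a rack. The nodes of the rack have links of capacity $1$ to a relayer, which has a link of capacity $1/2$ to the new node. All other helpers have direct links of capacity $1$. No rack holds $r$ helpers, so the cut condition holds.

Suppose that a linear code fits with factor $\lambda$. Let $i$ be the node corresponding to the choice given by Lemma~\ref{lem:select}. By Lemma~\ref{lem:dual}, $\rho_{A_l}(\Lambda_i)\leq\lambda\alpha/2$ for all $l$. Hence $\lambda/2\geq1-1/r-\epsilon$.
\end{proof}

\textbf{Remark.} The same factor is optimal for total cost on repair trees. For the upper bound, apply Theorem~\ref{thm:upper} to an optimal solution of the linear program. For the lower bound, charge only the links that leave the racks, since Lemma~\ref{lem:select} bounds their average load.

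\section{Undecidability for General Networks}
\label{sec:undec}

\begin{theorem}
\label{thm:undec}
No algorithm decides whether a given repair network admits a linear code that fits with factor $1$. This holds even if $r=3$, all capacities are $1/3$ or $1$, and the cut condition is satisfied.
\end{theorem}

Codes can be enumerated and checked. So the theorem also shows that the smallest node size of such a code, in bits, has no computable upper bound in terms of the network.

We reduce from the following problem. A \emph{table} is a finite set $\Gamma$ of symbols, including a symbol $1$, with a set of relations $xy=z$ that includes $x1=x$ and $1x=x$ for all $x$. A \emph{separated representation} is a map $f:\Gamma\to\mathrm{GL}_d(\F)$, for some $d\geq1$ and some finite field $\F$, that satisfies the relations and for which $f(x)-f(y)$ is invertible whenever $x\neq y$.

\begin{lemma}
\label{lem:table}
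It is undecidable whether a table has a separated representation.
\end{lemma}
Statements of this kind underlie \cite{kuhne}. Appendix~B gives a short proof of the version we need.

\subsection{The Network}

\textbf{Idea.} For $r=3$, the checks that vanish on a rack of two nodes behave like a point of a projective plane. If three racks must send part of their data through one shared relayer, their points are forced to be collinear. Collinearity can express multiplication.

\textbf{Construction.} The \emph{points} are $P_1,P_2,P_3$ and $x^{12},x^{23},x^{13}$ for $x\in\Gamma\cup\{*\}$, where $*$ is a new symbol. The \emph{lines} are the ordered triples
\begin{itemize}
\item $(P_a,P_b,x^{ab})$ for $x\in\Gamma\cup\{*\}$ and $ab\in\{12,23,13\}$;
\item $(x^{12},y^{23},z^{13})$ for each relation $xy=z$.
\end{itemize}
Each point $p$ receives a pair $A_p$ of \emph{core nodes}. These pairs are disjoint, except that $*^{12},*^{23},*^{13}$ receive $\{1,2\},\{2,3\},\{1,3\}$. The three pairs of any line are disjoint. Core nodes are repaired over direct links of capacity $1$.

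Let $N$ be the number of lines, and choose $u$ with $N(2/3)^u<1$. For each line we add $u$ \emph{probe nodes}, and we set $k=n-3$. In the graph of a probe node of the line $(p,p',p'')$, every link has capacity $1/3$, and:
\begin{itemize}
\item each helper outside $A_p\cup A_{p'}\cup A_{p''}$ has a direct link to the new node;
\item for $q\in\{p,p',p''\}$, both nodes of $A_q$ have a link to a relayer of that rack;
\item the relayer of $A_q$ has a link $e_q$ to the new node and a link to a shared relayer;
\item the shared relayer has a link $e_0$ to the new node.
\end{itemize}
Any three helpers have link-disjoint paths to the new node, since they include at most one whole rack, and that rack can use both $e_q$ and $e_0$. So the cut condition holds.

Theorem~\ref{thm:undec} follows from Lemma~\ref{lem:table} and the next two subsections. They show that a linear code fits with factor $1$ if and only if the table has a separated representation.

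\subsection{From a Code to a Representation}

Write $K_p=K_{A_p}$. Two distinct pairs cover at least three nodes, so $K_p\cap K_q=0$ for $p\neq q$. Call $\Lambda\subseteq\cD$ \emph{balanced} on a set $J$ of at least four nodes if $\rho_j(\Lambda)\leq\frac13\dim\Lambda$ for all $j\in J$.

\begin{lemma}
\label{lem:bal}
Let $\Lambda$ and $\Lambda'$ be balanced on $J$, and let $V_j$ be the projection of $\Lambda$ onto node $j$.
\begin{enumerate}
\item[(a)] For $j\in J$ and for pairs $A\subset J$, both $V_j$ and $\Lambda\cap K_A$ have dimension $\frac13\dim\Lambda$. If $h\in\cD$ has $h_j\in V_j$ for three nodes $j\in J$, then $h\in\Lambda$.
\item[(b)] $\Lambda+\Lambda'$ and $\Lambda\cap\Lambda'$ are balanced on $J$.
\item[(c)] $(\Lambda+\Lambda')\cap K_A=(\Lambda\cap K_A)+(\Lambda'\cap K_A)$ for pairs $A\subset J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Projection onto three nodes is injective. So it maps $\Lambda$ onto the whole product of the three spaces $V_j$, which gives (a).

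For (b), sum \eqref{eq:submod} over three nodes of $J$. The right side is $\dim\Lambda+\dim\Lambda'$. By injectivity, the left side is at least $\dim(\Lambda+\Lambda')+\dim(\Lambda\cap\Lambda')$, which is the same number. Hence, for each of these two spaces, the ranks on any three nodes of $J$ sum to its dimension. Since $|J|\geq4$, the ranks are all equal.

In (c), the right side lies in the left side, and their dimensions agree by (a) and (b).
\end{proof}

Suppose that a linear code fits with factor $1$. We proceed in four steps.

\emph{Step 1: one probe.} Let $i$ be a probe node of the line $(p,p',p'')$. Every helper has one outgoing link, of capacity $1/3$. By Lemma~\ref{lem:dual}, $\Lambda_i$ is balanced on all nodes but $i$. Let $H=\ker\varphi_{e_0}$, so that $\dim H\geq2\alpha/3$. For each point $q$ of the line, $\{e_0,e_q\}$ separates $A_q$ from the new node. Therefore
\[
\dim(H\cap K_q)\geq\dim H-\alpha/3\geq\alpha/3=\dim(\Lambda_i\cap K_q).
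\]
Since $H\subseteq\Lambda_i$, equality holds throughout. So $H$ has dimension $2\alpha/3$ and contains all three spaces $\Lambda_i\cap K_q$. The first two of them intersect trivially and hence span $H$. Thus $\Lambda=\Lambda_i$ satisfies
\begin{equation}
\label{eq:col}
\Lambda\cap K_{p''}\subseteq K_p+K_{p'}.
\end{equation}

\emph{Step 2: one line.} Let $i_1,\ldots,i_u$ be the probe nodes of the line. Put $\Sigma_0=0$ and $\Sigma_l=\Sigma_{l-1}+\Lambda_{i_l}$. By Lemma~\ref{lem:bal}, $\Sigma_l$ is balanced on all nodes but $i_1,\ldots,i_l$, and it satisfies \eqref{eq:col}. On node $i_l$, the rank of $\Sigma_{l-1}$ is $\frac13\dim\Sigma_{l-1}$ and the rank of $\Sigma_l$ is $\alpha$. So
\[
\dim\Sigma_l-\dim\Sigma_{l-1}\geq\alpha-\tfrac13\dim\Sigma_{l-1}.
\]
It follows that $\Sigma_u$ has codimension at most $(2/3)^u\,3\alpha$ in $\cD$. (A similar growth estimate appears in \cite{goparaju}.)

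\emph{Step 3: all lines.} Let $\Lambda^*$ be the intersection of the spaces $\Sigma_u$ over the $N$ lines. It is nonzero by the choice of $u$. It is balanced on the core nodes and satisfies \eqref{eq:col} for every line. Write $\dim\Lambda^*=3d$ and $L_p=\Lambda^*\cap K_p$, so that $\dim L_p=d$.

For a line $(p,p',p'')$, write $h''\in L_{p''}$ as $h+h'$ with $h\in K_p$ and $h'\in K_{p'}$. The check $h$ vanishes on $A_p$ and agrees with $h''$ on $A_{p'}$. By Lemma~\ref{lem:bal}(a), $h\in\Lambda^*$, and then $h'\in\Lambda^*$ too. Hence
\begin{equation}
\label{eq:col2}
L_{p''}\subseteq L_p+L_{p'}.
\end{equation}

\emph{Step 4: the matrices.} Projection onto nodes $1,2,3$ shows that the three spaces $L_{*^{ab}}$ are independent, so they span $\Lambda^*$. By \eqref{eq:col2}, $\Lambda^*=L_{P_1}\oplus L_{P_2}\oplus L_{P_3}$. Each $L_{x^{ab}}$ lies in $L_{P_a}\oplus L_{P_b}$ and meets both summands trivially. So
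\[
L_{x^{ab}}=\{v-vf^{ab}(x):v\in L_{P_a}\}
\]
for an isomorphism $f^{ab}(x):L_{P_a}\to L_{P_b}$, written on the right. For each relation $xy=z$, \eqref{eq:col2} says that $f^{12}(x)f^{23}(y)=f^{13}(z)$.

Identify the three summands with $\F^d$ so that $f^{12}(1)=f^{23}(1)=I$. The relations $x1=x$ and $1x=x$ give $f^{12}=f^{13}=f^{23}$ on $\Gamma$; call this map $f$. For $x\neq y$ we have $L_{x^{12}}\cap L_{y^{12}}=0$, so $f(x)-f(y)$ is invertible. Thus $f$ is a separated representation.

\subsection{From a Representation to a Code}

Let $f$ be a separated representation. We work over the algebraic closure $\overline{\F}$. Only finitely many elements will be used, and they lie in a finite field.

\textbf{Construction.} In the row space $\overline{\F}^{\,3d}$, let $K_{P_1},K_{P_2},K_{P_3}$ be the three coordinate blocks. For $x\in\Gamma$, put
\begin{align*}
K_{x^{12}}&=\{(v,-vf(x),0)\},\\
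K_{x^{23}}&=\{(0,v,-vf(x))\},\\
K_{x^{13}}&=\{(v,0,-vf(x))\}.
\end{align*}
For $x=*$, use nonzero scalars $\xi,\eta,\zeta$, respectively, in place of $f(x)$. Choose them so that $\zeta\neq\xi\eta$ and none of $\xi,\eta,\zeta,\xi\eta,\zeta/\xi,\zeta/\eta$ is an eigenvalue of any $f(x)$. The spaces $K_p$ then intersect pairwise trivially, and $K_{p''}\subseteq K_p+K_{p'}$ for every line.

Next we give each core node $j$ a $2d$-dimensional space $N_j$. It will contain $K_p$ if $j\in A_p$ and meet $K_p$ trivially otherwise, and any three of these spaces will have trivial intersection.

For $j=1,2,3$, let $N_j$ be the sum of the two spaces $K_{*^{ab}}$ with $j\in A_{*^{ab}}$. These sums are defined by $\gamma_1v_1+\gamma_2v_2+v_3=0$, with $(\gamma_1,\gamma_2)$ equal to $(\zeta,\zeta/\xi)$, $(\xi\eta,\eta)$ and $(\zeta,\eta)$. The choice of scalars gives the required properties.

Add the other core nodes one at a time. For $j\in A_p$, we need $N_j\supseteq K_p$ to be complementary to each $K_q$ with $q\neq p$, and to each intersection $N_{j'}\cap N_{j''}$ of earlier spaces. All these spaces have dimension $d$. They meet $K_p$ trivially, since $j'$ and $j''$ cannot both lie in $A_p$. Over an infinite field, their images modulo $K_p$ have a common complement, and its preimage serves as $N_j$.

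Finally, give each probe node three further $2d$-dimensional spaces, each complementary to all earlier pairwise intersections. Choose $3d\times d$ matrices with these left kernels: $H_j$ for a core node, and $H_j^{(0)},H_j^{(1)},H_j^{(2)}$ for a probe node. Any three of the matrices form an invertible matrix. The two matrices of $A_p$ have joint column space $K_p^\perp$.

Let $\mathcal I$ be the set of probe nodes. As in \eqref{eq:yb}, the code has layers, now indexed by $z\in\{0,1,2\}^{\mathcal I}$. In each layer, node $j$ stores a column $w_{j,z}$ of $d$ symbols, subject to
\begin{equation}
\label{eq:layer}
\sum_{j\notin\mathcal I}H_jw_{j,z}+\sum_{j\in\mathcal I}H_j^{(z_j)}w_{j,z}=0.
\end{equation}
Every layer is an $(n,n-3)$ MDS code.

\textbf{Repair.} A core node is repaired by downloading $k$ whole nodes. For a probe node $i$ of the line $(p,p',p'')$, add \eqref{eq:layer} over three layers that differ only in coordinate $i$. Each helper $j$ sends the sum $y_j$ of its three columns. Since $(H_i^{(0)}\ H_i^{(1)}\ H_i^{(2)})$ is invertible, the new node needs only the sum of the helpers' terms in the resulting equation.

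The $d$-dimensional space $U=(K_p+K_{p'})^\perp$ lies in $K_q^\perp$ for all three points $q$ of the line. Fix a complement $U_q$ of $U$ in $K_q^\perp$. The relayer of $A_q$ computes $\sum_{j\in A_q}H_jy_j\in U\oplus U_q$. It sends the component in $U_q$ over $e_q$, and the component in $U$ to the shared relayer. That relayer adds its three inputs and sends the sum over $e_0$. Every link carries $d$ symbols for $3d$ repaired symbols, so the code fits with factor $1$. This completes the proof of Theorem~\ref{thm:undec}.

\section{Comparison}
\label{sec:comp}

Consider equal racks of $r-1$ nodes in the model of \cite{hou}, with all other racks helping. At minimum storage, a rack-aware code sends $\alpha/2$ symbols from each helper rack. An ordinary minimum storage regenerating code sends $(r-1)\alpha/r$. The ratio is $2-2/r$, which is $4/3$ for three parity nodes and $3/2$ for four.

Theorem~\ref{thm:upper} shows that this is the largest gain that pooling can give on any tree, whatever its depth and capacities. Theorem~\ref{thm:lower} shows that a linear code cannot keep any fixed part of this gain for all arrangements of racks. In the worst case, knowing the trees when the code is designed is of no help.

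Theorem~\ref{thm:gap} concerns the free traffic inside the host rack that is assumed in \cite{hou,chenbarg}. The cut-set bound allows the other node of the host rack to send half its content while the cross-rack traffic stays optimal. Exact repair does not allow this.

\section{Conclusions and Future Work}
\label{sec:concl}

Exact repair of MDS codes does not attain the cut-set bound on all networks. For linear codes on repair trees, the worst-case loss is exactly $2-2/(n-k)$. On general networks, attainability by linear codes is undecidable.

Several questions remain. Theorems~\ref{thm:lower} and~\ref{thm:undec} are proved only for linear codes. For arbitrary codes on trees with $r=3$, we only place the worst-case factor between $13/12$ and $4/3$. The network of Theorem~\ref{thm:lower} uses different racks for different failures, and the worst case for a single physical tree may be smaller. We also do not know whether the factor is bounded by a constant on general networks.

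\appendices

\section{Proof of Lemma~\ref{lem:select}}

We choose the sets one at a time with a potential function. The plan is in the spirit of the barrier method of \cite{bss}, with the nested maximizers of a supermodular function \cite{fujishige} in place of eigenvalues.

Put $\kappa_A(\Lambda)=\dim(\Lambda\cap K_A)$. By \eqref{eq:submod}, $\kappa_A$ is supermodular. It is also nondecreasing, and $\kappa_A(\Lambda)-\dim\Lambda$ is nonincreasing. For a set $R$ of $r$ nodes, the spaces $K_{R\setminus\{j\}}$ with $j\in R$ are independent. Hence
\begin{equation}
\label{eq:avg}
\sum_{j\in R}\kappa_{R\setminus\{j\}}(\Lambda)\leq\dim\Lambda.
\end{equation}

Suppose that $A_1,\ldots,A_l$ have been chosen, and put $F_l=\kappa_{A_1}+\cdots+\kappa_{A_l}$. For each integer $\theta$, define
\[
\Phi_l(\theta)=\max_{\Lambda\subseteq\cD}\big[F_l(\Lambda)-\theta\dim\Lambda\big],
\]
and let $M_\theta$ be a maximizer. We have $0\leq\Phi_l(\theta)\leq(l+|\theta|)r\alpha$, and $\Phi_l(\theta)=0$ for $\theta\geq l$. Evaluating $\Phi_l(\theta-2)$ at $M_{\theta-1}$ gives
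\begin{equation}
\label{eq:slope}
\dim M_{\theta-1}\leq\Phi_l(\theta-2)-\Phi_l(\theta-1).
\end{equation}

Let $A$ be a candidate for $A_{l+1}$. For any $\Lambda$, put $\Lambda'=\Lambda\cap M_{\theta-1}$. The function $g=F_l-(\theta-1)\dim$ is supermodular and is largest at $M_{\theta-1}$. Therefore
\[
g(\Lambda)\leq g(\Lambda')+g(\Lambda+M_{\theta-1})-g(M_{\theta-1})\leq g(\Lambda').
\]
Adding $\kappa_A(\Lambda)-\dim\Lambda\leq\kappa_A(\Lambda')-\dim\Lambda'$ and maximizing over $\Lambda$, we obtain
\[
\Phi_{l+1}(\theta)\leq\Phi_l(\theta)+\kappa_A(M_{\theta-1}).
\]
Now let $A$ be uniform among the $r$ subsets of $R_{l+1}$ of size $r-1$. By \eqref{eq:avg} and \eqref{eq:slope},
\[
\mathbb{E}\,\Phi_{l+1}(\theta)\leq\Phi_l(\theta)+\frac{\Phi_l(\theta-2)-\Phi_l(\theta-1)}{r}.
\]

For $x>1$, the series $Z_l=\sum_{\theta\in\mathbb Z}x^\theta\Phi_l(\theta)$ converges. The last inequality shows that some choice of $A_{l+1}$ has
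\[
Z_{l+1}\leq\Big(1+\frac{x^2-x}{r}\Big)Z_l.
\]
Put $\mu=1/r+\epsilon/2$. Comparing derivatives at $x=1$, we can fix $x>1$, depending only on $r$ and $\epsilon$, with $1+(x^2-x)/r\leq x^\mu$. Then $Z_m\leq x^{\mu m}Z_0$, where
\[
Z_0=\sum_{\theta<0}|\theta|\,r\alpha\,x^\theta=\frac{r\alpha x}{(x-1)^2}.
\]
For $\theta=\lceil\mu m\rceil$, this gives $\Phi_m(\theta)\leq x^{-\theta}Z_m\leq Z_0$. So every $\alpha$-dimensional $\Lambda$ satisfies
\[
F_m(\Lambda)\leq\Big(\mu m+1+\frac{rx}{(x-1)^2}\Big)\alpha.
\]
This is at most $(1/r+\epsilon)m\alpha$ once $m$ is large in terms of $r$ and $\epsilon$. Since $\rho_{A_l}(\Lambda)=\alpha-\kappa_{A_l}(\Lambda)$, the lemma follows. \hfill$\square$

\section{Proof of Lemma~\ref{lem:table}}

Slobodskoi \cite{slob} proved that no algorithm decides, given a finitely presented group $G$ and a word $w$, whether $w$ is nontrivial in some finite quotient of $G$. We may assume that $w$ is a generator. Add generators $y$ and $w'$ with the single relation $w'=ywy^{-1}$. Add also a generator for each inverse, so that all relators become nonempty positive words. Call the resulting group $G'$.

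We claim that $w$ is nontrivial in a finite quotient of $G$ if and only if $G'$ has a representation over a finite field in which $w-w'$ is invertible. In such a representation $w\neq I$, and the image is finite. Conversely, let $w$ have order $o>1$ in a finite quotient. Take its regular representation over a finite field with a primitive $o$-th root of unity $\omega$. The matrix $w$ is a direct sum of $o$-cycles, so it is similar to $\omega w$. Choose $y$ with $w'=\omega w$. Then $w-w'=(1-\omega)w$ is invertible.

Now we build a table. Give the generators $g$ of $G'$ even integers $n_g\geq2$ that are distinct, except that $n_w=n_{w'}$. Take symbols $1$, $t$, $X_g$ and $Y_g$, with relations $X_gt=Y_g$ and $tX_g=Y_g$. For each relator $g_1\cdots g_L$, put $M=\sum_l n_{g_l}$. Take new symbols $u_0,\ldots,u_L$, $v_0,\ldots,v_M$ and $s$, with relations
\[
u_{l-1}X_{g_l}=u_l,\quad tv_{l-1}=v_l,\quad u_Lv_0=s,\quad u_0v_M=s.
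\]
Include the relations for the symbol $1$.

In a separated representation, $t$ commutes with every $X_g$, and each relator gives $X_{g_1}\cdots X_{g_L}=t^M$. So $g\mapsto X_gt^{-n_g}$ is a representation of $G'$. In it, $w-w'=(X_w-X_{w'})t^{-n_w}$ is invertible.

Conversely, take a representation of $G'$ with $w-w'$ invertible. Let $t$, and the symbols $u_0$ and $v_0$ of every relator, be independent scalar variables, and put $X_g=t^{n_g}g$. The relations determine the other symbols consistently. Each symbol is a monomial in the variables times an invertible matrix. The monomials are distinct, except for the pairs $X_w,X_{w'}$ and $Y_w,Y_{w'}$, whose differences are invertible for $t\neq0$. For any other pair, the determinant of the difference is a nonzero polynomial in the ratio of the two monomials, and hence a nonzero function of the variables. Over a large enough extension field, we can give the variables nonzero values at which none of these determinants vanishes. This is a separated representation. \hfill$\square$

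\end{document}
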